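# A one-lemma proof of convergence for second-price pacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afiouni and Kroer proved that own-spend dominance on the budget surfaces makes best responses contract in a fluid second-price auction market. The pacing equilibrium is therefore unique, and best-response dynamics converge to it. We give a much shorter proof with the same hypotheses and the same constant. It joins two profiles by a segment and differentiates spending at one point, where the segment meets the budget surface. The same lemma gives an elementary proof that stochastic pacing converges almost surely. That proof needs dominance only on the budget surfaces, whereas the original needs it throughout the pacing domain.

## 1. Setting and statements

We use the model of Afiouni and Kroer [1]. There are $n\ge2$ bidders and an item space $\Theta$ with a finite nonatomic measure $\mu$. Bidder $i$ has a budget $B_i>0$ and values $v_i\ge0$, with $V_i=\int v_i\,d\mu\in(0,\infty)$. At log multipliers $\beta\le0$ she bids $e^{\beta_i}v_i(\theta)$ on item $\theta$. The price $p(\theta;\beta)$ is the second-highest bid.

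A profile $\beta\le 0$ is a *second-price pacing equilibrium* (SPPE) if some fractional allocation has the following properties:

- almost every item goes only to highest bidders, and is fully sold if its highest bid is positive;
- no bidder exceeds her budget;
- every bidder with $\beta_i<0$ spends her whole budget.

Put $\ell_i=\min\{0,\log(B_i/V_i)\}$ and $\mathcal B=\prod_i[\ell_i,0]$. The *spend map* is
$$
S_i(\beta)=\int \mathbf 1\Big\{e^{\beta_i}v_i>\max_{k\ne i}e^{\beta_k}v_k\Big\}\,p(\theta;\beta)\,d\mu(\theta).
$$

**Standing assumptions, as in [1].** For each $\beta\in\mathcal B$, ties for the highest bid at a positive price are $\mu$-null. The map $S$ is $C^1$ on a neighborhood of $\mathcal B$.

The *best response* is
$$
\mathrm{BR}_i(\beta_{-i})=\max\{y\in[\ell_i,0]: S_i(y,\beta_{-i})\le B_i\}.
$$
Write $J_{ik}=\partial S_i/\partial\beta_k$. All norms are maximum norms, and $\Pi_i$ denotes clipping to $[\ell_i,0]$. Fix $\gamma\in(0,1]$ and put $q=1-\gamma$. *Own-spend dominance* for bidder $i$ at $\beta$ means
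$$
J_{ii}(\beta)>0,\qquad \sum_{k\ne i}|J_{ik}(\beta)|\le q\,J_{ii}(\beta). \tag{1}
$$
Condition $(D_\gamma)$ requires (1), for each $i$, on her *budget surface* $\{\beta\in\mathcal B:S_i(\beta)=B_i\}$. The stronger condition $(D_\gamma^+)$ requires (1), for each $i$, on all of $\mathcal B$.

All dynamics start in $\mathcal B$. In *totally asynchronous* best-response dynamics, each bidder $i$ updates at infinitely many times $t$ and otherwise keeps her multiplier. At an update she best responds to possibly outdated values $\beta_k^{\tau_{ik}(t)}$. Here $\tau_{ik}(t)\le t$, and $\tau_{ik}(t)\to\infty$ along her update times.

The main theorem of [1] is the following.

**Theorem 1 (best-response contraction).** *Under $(D_\gamma)$, the map $\mathrm{BR}:\mathcal B\to\mathcal B$ is a $(1-\gamma)$-contraction. There is a unique SPPE $\beta^*$. The iterates $\beta^{t+1}=\mathrm{BR}(\beta^t)$ satisfy*
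$$
\|\beta^t-\beta^*\|\le(1-\gamma)^t\|\beta^0-\beta^*\|,
$$
*and totally asynchronous best-response dynamics converge to $\beta^*$.*

We also prove its two companion theorems from [1, Section 5], the second in a stronger form.

**Theorem 2 (projected dual descent).** *Assume $(D_\gamma^+)$. Let $J_{\min}>0$ and $J_{\max}$ be the minimum and maximum of $J_{ii}(\beta)$ over all $i$ and $\beta\in\mathcal B$. For $0<\eta_i\le1/J_{\max}$, the map*
$$
T_i(\beta)=\Pi_i\big[\beta_i-\eta_i(S_i(\beta)-B_i)\big]
$$
*is a contraction of $\mathcal B$ with factor at most $1-\gamma J_{\min}\min_i\eta_i$. Its unique fixed point is $\beta^*$.*

**Theorem 3 (stochastic pacing).** *Assume $(D_\gamma)$. Let $\mu$ be a probability measure with $\int p(\theta;0)^2d\mu<\infty$, and let items $\theta_t\sim\mu$ arrive i.i.d. Let $z_i^t$ be bidder $i$'s payment in auction $t$, under any tie-breaking rule. Suppose*
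$$
\beta_i^{t+1}=\Pi_i\big[\beta_i^t-\eta_i^t(z_i^t-B_i)\big],
$$
*where the deterministic steps $\eta_i^t\ge0$ satisfy $\sum_t\eta_i^t=\infty$ and $\sum_t(\eta_i^t)^2<\infty$ for each $i$. Then $\beta^t\to\beta^*$ almost surely.*

In [1], Theorem 3 is proved under $(D_\gamma^+)$, for steps of the form $\eta_i^t=c_i\epsilon_t$.

## 2. Previous proofs and what is new

Second-price pacing equilibria need not be unique [2], and computing one approximately is PPAD-complete [3]. Balseiro and Gur [4] proved convergence of adaptive pacing under strong monotonicity. The conditions $(D_\gamma)$ and $(D_\gamma^+)$ and the original convergence theorems are due to Afiouni and Kroer [1]. Theirs are the only earlier proofs of these theorems that I know.

**The earlier proof of Theorem 1** has four steps.

1. It differentiates a paced best response by the implicit function theorem. This requires showing that the response is interior, that the budget equation has a unique solution, and that the implicit function agrees with the best response.
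2. It proves continuity of the best response where pacing stops.
3. It splits a segment of rival profiles into paced intervals and combines the derivative bounds across them.
4. It applies Banach's theorem, a separate lemma identifying fixed points with equilibria, and the asynchronous convergence theorem of [5].

**A short classical argument does not suffice.** Diagonal dominance is an old criterion for uniqueness and stability [6, 7]. When derivative bounds hold everywhere, one can compare two best responses by the mean value theorem on the segment joining them; see, for example, [8, Appendix E.4]. That argument would give Theorem 1 under $(D_\gamma^+)$. Under $(D_\gamma)$, the mean value point may lie off the budget surface, where dominance is not assumed.

**The earlier proof of Theorem 3** uses the ODE method [9, Theorem 5.2.1], existence and uniqueness for projected differential equations, and a differential inequality for the maximum norm. Borowski and Miasojedow [10] report a gap in the textbook proof of the first ingredient, and fill it for boxes, which is the case needed here.

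**What is new.**

- We keep the segment of the classical argument, but replace the mean value point by a point on the budget surface. The resulting lemma replaces steps 1–3 and the fixed-point lemma. It needs no regularity of the best response and no separate monotonicity property of spending.
- The same lemma proves Theorem 3 without differential equations or any stochastic approximation theorem.
- Theorem 3 now holds under $(D_\gamma)$, with unrelated step sizes for different bidders. Section 6 shows that $(D_\gamma)$ is strictly weaker than $(D_\gamma^+)$.

Beyond calculus and basic probability, we use two facts. One is Banach's fixed-point theorem. The other, needed only for Theorem 3, is that an $L^2$-bounded martingale converges almost surely. No result of [1] is used.

Several ideas are borrowed. Looking at a first zero is a standard device in single-crossing arguments. The shrinking-box reasoning follows Bertsekas and Tsitsiklis [5] and Tsitsiklis [11]. The scalar recursion in Section 5 is in the style of Blum [12] and Derman and Sacks [13]. The estimate for Theorem 2 is the already short one in [1], included for completeness. We do not revisit the applications in [1] to logit and finite markets.

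## 3. Proof of the main theorem

### Unpacking the definitions

Call bidder $i$ *settled* at $\beta\in\mathcal B$ if $S_i(\beta)\le B_i$, with equality when $\beta_i<0$.

A winner pays at most her bid, so bidder $i$ spends at most $e^{\beta_i}V_i$. If $\beta_i<\ell_i$, she is paced and underspends, so every SPPE lies in $\mathcal B$. On $\mathcal B$, positive-price ties are null, so every admissible allocation gives spending $S(\beta)$. Hence *the SPPE are exactly the points of $\mathcal B$ at which every bidder is settled.*

The same bound gives $S_i(\ell_i,\beta_{-i})\le B_i$, so the maximum defining $\mathrm{BR}_i$ exists by continuity. If this maximum is negative, it exhausts the budget, since otherwise it could be increased. Hence *bidder $i$ is settled at $(\mathrm{BR}_i(\beta_{-i}),\beta_{-i})$.*

### The lemma

**Crossing Lemma.** *Assume $(D_\gamma)$. If $x,y\in\mathcal B$ and $S_i(x)\ge B_i\ge S_i(y)$, then*
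$$
y_i-x_i\le q\,\|y_{-i}-x_{-i}\|.
$$

*Proof.* Put $d=y-x$ and $f(s)=S_i(x+sd)-B_i$, so that $f(0)\ge0\ge f(1)$. There is an $s\in[0,1]$ with $f(s)=0$ and $f'(s)\le0$. Indeed, if $s=0$ does not qualify, then $f$ is positive just to the right of $0$. It then has a first zero in $(0,1]$, which it reaches from above, and that zero qualifies.

The point $x+sd$ lies on the budget surface, so (1) holds there:
$$
0\ge f'(s)=J_{ii}d_i+\sum_{k\ne i}J_{ik}d_k\ge J_{ii}\big(d_i-q\|d_{-i}\|\big).
$$
Divide by $J_{ii}>0$. ∎

### Proof of Theorem 1

If bidder $i$ is settled at both $x$ and $y$, then
$$
|y_i-x_i|\le q\,\|y_{-i}-x_{-i}\|. \tag{2}
$$
To see this, we may assume $x_i<y_i$. Then $x_i<0$, so $S_i(x)=B_i\ge S_i(y)$, and the lemma applies.

Applied to two best responses, (2) says that $\mathrm{BR}$ is a $q$-contraction. Applied with $x_{-i}=y_{-i}$, it says that the best response is the only multiplier at which $i$ is settled. So the SPPE are the fixed points of $\mathrm{BR}$. Banach's theorem gives existence, uniqueness and the geometric rate.

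For asynchronous dynamics, let $R=\limsup_t\|\beta^t-\beta^*\|<\infty$ and take $b>R$. Eventually every value used in an update is within $b$ of its equilibrium value, so every update lands within $qb$. Every bidder updates infinitely often, so $R\le qb$. Letting $b\downarrow R$ gives $R=0$. ∎

## 4. Proof of Theorem 2

Let $x,y\in\mathcal B$. Clipping is nonexpansive and $1-\eta_iJ_{ii}\ge0$. By the mean value theorem and (1), with $J$ evaluated at some point between $x$ and $y$,
$$
|T_i(y)-T_i(x)|\le\Big(1-\eta_iJ_{ii}+\eta_i\sum_{k\ne i}|J_{ik}|\Big)\|y-x\|\le(1-\gamma\eta_iJ_{\min})\|y-x\|.
$$
At $\beta^*$, either $S_i=B_i$ and coordinate $i$ does not move, or $\beta_i^*=0$ and its upward step is clipped. So $\beta^*$ is a fixed point, and a contraction has no other. ∎

## 5. Proof of Theorem 3

**The drift points inward.** For $\beta\in\mathcal B$ and $\sigma\in\{+1,-1\}$,
$$
\sigma(\beta_i-\beta_i^*)>q\|\beta-\beta^*\|\quad\Longrightarrow\quad\sigma\big(S_i(\beta)-B_i\big)>0. \tag{3}
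$$
For $\sigma=+1$, the premise forces $\beta_i^*<0$, so $S_i(\beta^*)=B_i$. Then $S_i(\beta)\le B_i$ would contradict the lemma with $(x,y)=(\beta^*,\beta)$. For $\sigma=-1$, recall that $S_i(\beta^*)\le B_i$. Then $S_i(\beta)\ge B_i$ would contradict the lemma with $(x,y)=(\beta,\beta^*)$.

**The noise series converges.** Positive-price ties are null, so the conditional mean of $z_i^t$ given the past is $S_i(\beta^t)$. Also $0\le z_i^t\le p(\theta_t;0)$. Thus $\xi_i^t=\eta_i^t(S_i(\beta^t)-z_i^t)$ are martingale differences with
$$
\sum_t\mathbb E\big[(\xi_i^t)^2\big]\le\sum_t(\eta_i^t)^2\int p(\theta;0)^2d\mu<\infty.
$$
Almost surely, therefore, the tails $w_i^t=\sum_{s\ge t}\xi_i^s$ exist and tend to $0$ for every $i$. Fix such a sample path.

**The iterates converge.** Suppose $R=\limsup_t\|\beta^t-\beta^*\|>0$. Since $q<1$, we can choose numbers with
$$
0\le qb<a<r<R<b.
$$
Fix $i$ and $\sigma$, and put
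$$
e_t=\sigma(\beta_i^t-\beta_i^*),\qquad g_t=\sigma\big(S_i(\beta^t)-B_i\big),\qquad u_t=e_t+\sigma w_i^t.
$$
The clipped value $\Pi_i[y]$ always lies between $\beta_i^*$ and $y$. Hence $e_{t+1}\le\max\{0,\ e_t-\eta_i^tg_t+\sigma\xi_i^t\}$. Adding $\sigma w_i^{t+1}$ gives
$$
u_{t+1}\le\max\{\sigma w_i^{t+1},\ u_t-\eta_i^tg_t\}. \tag{4}
$$

By (3) and continuity, there is a $\delta>0$ such that $\sigma(S_i-B_i)\ge\delta$ on the compact set
$$
K=\{\beta\in\mathcal B:\ \|\beta-\beta^*\|\le b,\ \ \sigma(\beta_i-\beta_i^*)\ge a\}.
$$
Let $t$ be large. Then $\sigma w_i^{t+1}\le r$, and there are two cases.

- If $e_t\ge a$, then $\beta^t\in K$, so $g_t\ge\delta$.
- If $e_t<a$, then $u_t-\eta_i^tg_t\le r$, because $w_i^t\to0$, $\eta_i^t\to0$ and $g_t$ is bounded.

In both cases (4) gives
$$
u_{t+1}\le\max\{r,\ u_t-\delta\eta_i^t\}.
$$
Since $\sum_t\eta_i^t=\infty$, the sequence $u_t$ eventually falls to $r$ or below, and it stays there. So $\limsup_te_t\le r$. Taking the maximum over the $2n$ choices of $(i,\sigma)$ gives $R\le r$, a contradiction. ∎

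## 6. Two remarks

**The hypothesis of Theorem 3 is strictly weaker than before.** Take two bidders with independent exponential values of mean $1$ and budgets $B_1=B_2=2/9$. Write $\alpha_i=e^{\beta_i}\in[2/9,1]$ and $\rho=\alpha_2/\alpha_1$. Ties are null, and
$$
S_1=\alpha_2\int_0^\infty ve^{-(1+\rho)v}\,dv=\frac{\alpha_1\rho}{(1+\rho)^2},\qquad
J_{11}=\frac{2\rho}{1+\rho}S_1,\qquad J_{12}=\frac{1-\rho}{1+\rho}S_1.
$$
On bidder 1's budget surface, $\rho/(1+\rho)^2\ge2/9$, that is, $1/2\le\rho\le2$. There $|J_{12}|/J_{11}=|1-\rho|/(2\rho)\le1/2$. By symmetry, $(D_{1/2})$ holds.

At $\alpha=(1,1/4)$ the same ratio is $3/2$, so $(D_\gamma^+)$ fails for every $\gamma$. The stochastic theorem of [1] therefore does not apply. Theorem 3 gives almost-sure convergence to the equilibrium $\alpha^*=(8/9,8/9)$.

**First price needs no separate argument.** Under first-price payments a paced best response can equal $\ell_i$, and [1] modifies its implicit-function argument to cover this. Section 3 never uses interiority. It applies word for word to a $C^1$ first-price spend map satisfying $(D_\gamma)$.
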